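\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Flat covers of contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ctr}{Ctrtor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Contra}{\mathsf{Contra}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\A}{\mathsf A}
\newcommand{\F}{\mathsf F}
\newcommand{\Sc}{\mathsf S}
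\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}

\begin{document}

\begin{abstract}
Every contramodule over a complete and separated right linear
topological ring has a flat cover, whether or not the topology has a
countable base. Without a countable base, however, flat contramodules
need not be closed under extensions, and Positselski's notions of
strict flatness are all different. For each of these notions we
determine whether it always yields covers, special precovers, and a
complete cotorsion pair.
\end{abstract}

\maketitle

\section*{Introduction}

Bican, El Bashir and Enochs proved that every module has a flat cover
and that the flat modules form the left half of a complete cotorsion
pair \cite{BEE}. Positselski and Rosick\'y extended this to
contramodules over a right linear topological ring with a countable
base of neighbourhoods of zero \cite[\S\S6--7]{PR}. The countability
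assumption is restrictive. For example, the contramodules of tilting
theory live over endomorphism rings of arbitrary modules \cite{PS},
and these rings need not have a countable base.

To treat arbitrary bases, Positselski \cite{Po} introduced a chain of
classes
\[\F_0\supseteq\F_1\supseteq\F_2\supseteq\cdots\supseteq\F_\infty,\]
where $\F_0$ consists of the flat and $\F_n$ of the $n$-strictly flat
contramodules. They coincide when there is a countable base. To our
knowledge, the following questions have remained open in general.
\begin{itemize}
\item[--] Do these classes coincide? Are the flat contramodules closed
  under extensions and under kernels of epimorphisms?
\item[--] For which of the classes does the theorem of Bican, El
  Bashir and Enochs hold?
\end{itemize}

Theorem~\ref{th:main} answers them. Its positive part is proved in the
first section: both $\F_0$ and $\F_1$ provide covers. The method is a
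known one, namely transporting flat covers from a functor category
\cite{Kr12,Kr16}.

The other three sections show that no more is true. Each constructs
commutative topological rings, and no axioms beyond ZFC are used. We
obtain a flat contramodule with a self-extension that is not flat
(Proposition~\ref{pr:ext}), a coproduct of $\infty$-strictly flat
contramodules that is not $2$-strictly flat
(Proposition~\ref{pr:coprod}), and a simple contramodule that embeds
into no cotorsion contramodule (Proposition~\ref{pr:env}).

\section{Existence of covers}

\subsection*{Contramodules}

We collect some standard facts from \cite{PR,Po}. Throughout, a
\emph{topological ring} $R$ is complete and separated, and its open
right ideals form a base of neighbourhoods of zero. For a set $X$ let
$R[X]$ be the free module on $X$, and let
\[R[[X]]=\varprojlim_{I\text{ open}}\,(R/I)[X]\]
be the group of formal sums $\sum_x r_xx$ whose coefficients
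\emph{converge to zero}. This means that each open right ideal
contains all but finitely many $r_x$. The functor $X\mapsto R[[X]]$ is
a monad on sets, and its algebras are the \emph{contramodules}. Thus a
contramodule is a left module in which sums $\sum_j r_jc_j$ are
defined whenever the $r_j$ converge to zero.

The category $\Contra R$ is abelian and locally presentable. The
forgetful functor to $\Ab$ is faithful and exact, and it preserves
products. The projective objects are the direct summands of the free
contramodules $R[[X]]$.

A right $R$-module $N$ is \emph{discrete} if each element has an open
annihilator. The \emph{contratensor product} $N\odot C$ with a
contramodule $C$ is a natural quotient of $N\otimes_RC$. It preserves
colimits in each variable, and
\[N\odot R[[X]]=N^{(X)},\qquad (R/I)\odot C=C/(I\rightthreetimes C).\]
Here $I$ is an open right ideal and $I\rightthreetimes C$ consists of
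the sums $\sum_j r_jc_j$ with all $r_j\in I$. One calls $C$
\emph{separated} if $\bigcap_I I\rightthreetimes C=0$.

The groups $\Ctr_i(N,C)$ are computed from a projective resolution of
$C$. They have long exact sequences in both variables and preserve
filtered colimits in $N$. The character group
$N^+=\Hom_\bbZ(N,\bbQ/\bbZ)$ is a contramodule, and
\begin{equation}\label{eq:dual}
\Ext^i(C,N^+)\cong\Ctr_i(N,C)^+\qquad\text{for all }i\ge0.
\end{equation}

\subsection*{Flatness and approximations}

A contramodule $F$ is \emph{flat} if $-\odot F$ is exact on discrete
modules. For $1\le n\le\infty$ it is \emph{$n$-strictly flat} if
$\Ctr_i(-,F)=0$ for all integers $1\le i\le n$. This defines the
classes $\F_0$ and $\F_n$. The long exact sequence in the first
variable shows that $\F_1\subseteq\F_0$.

Let $\F$ be a class of objects. A morphism $\pi\colon F\to C$ with
$F\in\F$ is an \emph{$\F$-precover} if every morphism from an object
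of $\F$ to $C$ factors through it. It is an \emph{$\F$-cover} if in
addition every endomorphism $\phi$ with $\pi\phi=\pi$ is invertible.
We write $\F^\perp$ and $^\perp\F$ for the orthogonal classes with
respect to $\Ext^1$. A precover is \emph{special} if it is an
epimorphism with kernel in $\F^\perp$.

The pair $(\F,\F^\perp)$ is a \emph{cotorsion pair} if
$\F={}^\perp(\F^\perp)$. It is \emph{complete} if every object has a
special $\F$-precover and embeds into an object of $\F^\perp$ with
cokernel in $\F$.

\begin{theorem}\label{th:main}
Let $0\le n\le\infty$. We say that a statement holds \emph{always} if
it holds over every topological ring.
\begin{enumerate}
\item Every contramodule always has an $\F_n$-cover if and only if
  $n\le1$. For $n\ge2$ even precovers may fail to exist.
\item The class $\F_n$ is always closed under extensions if and only
  if $n\ge1$.
\item The class $\F_n$ is always closed under kernels of epimorphisms
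  if and only if $n=\infty$.
\item Every contramodule always has a special $\F_n$-precover if and
  only if $n=1$. Likewise, $(\F_n,\F_n^\perp)$ is always a cotorsion
  pair if and only if $n=1$.
\item There is a ring over which none of the pairs
  $(\F_n,\F_n^\perp)$ is a complete cotorsion pair.
\item For each finite $n$ there is a ring with $\F_n\ne\F_{n+1}$.
\end{enumerate}
All the failures occur over commutative rings.
\end{theorem}

The positive assertions are proved in this section. The proof is
completed at the end of \S\ref{se:env}.

\subsection*{Flat functors and precovers}

Let $\Sc$ be a small additive category. An additive functor
$\Sc^\op\to\Ab$ is \emph{flat} if it is a filtered colimit of
representable functors. We use two known existence theorems.

\begin{theorem}[{\cite{BEE}, see also \cite[\S1]{Kr16}}]\label{th:BEE}
Each object of the category $(\Sc^\op,\Ab)$ of additive functors has a
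cover by a flat functor.\qed
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.7]{PR}}]\label{th:PR}
Let $\F$ be a class of objects in a locally presentable category that
is closed under filtered colimits. If every object has an
$\F$-precover, then every object has an $\F$-cover.\qed
\end{theorem}

For Grothendieck categories, results like the next lemma go back to El
Bashir \cite{EB}. The passage through flat functors is the technique
of Krause \cite{Kr12,Kr16}.

\begin{lemma}\label{le:precover}
Let $\A$ be a cocomplete additive category and $\Sc$ a small full
additive subcategory. Let $\F$ be the class of filtered colimits of
objects of $\Sc$. Then every object of $\A$ has an $\F$-precover.
\end{lemma}

\begin{proof}
The functor $h\colon\A\to(\Sc^\op,\Ab)$ given by
$hC=\Hom(-,C)|_\Sc$ has a left adjoint $L$, and $LhS\cong S$
naturally for $S\in\Sc$. Hence $\F$ consists of the objects $L\Phi$
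with $\Phi$ flat. Choose a flat cover $\Phi\to hC$. If $\Psi$ is flat,
then a morphism $L\Psi\to C$ corresponds to a morphism $\Psi\to hC$,
and the latter factors through $\Phi$. So the adjoint morphism
$L\Phi\to C$ is an $\F$-precover.
\end{proof}

\subsection*{Small subcontramodules}

Fix an infinite cardinal $\mu$ that bounds $|R|$ and the size of a
base of the topology, and set $\lambda=\mu^+$. A family converging to
zero has at most $\mu$ non-zero terms. Therefore $\lambda$-directed
colimits of contramodules are computed on the underlying sets.

\begin{lemma}\label{le:small}
Let $H\colon\Contra R\to\Ab$ be a functor preserving
$\lambda$-directed colimits. There is a cardinal $\kappa$ such that
each $F$ with $H(F)=0$ is a filtered colimit of subcontramodules $F'$
satisfying $H(F')=0$ and $|F'|\le\kappa$.
\end{lemma}

\begin{proof}
Choose $\kappa=\kappa^\mu\ge2^\mu$ such that $|H(C)|\le\kappa$
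whenever $|C|\le2^\mu$. Call $C$ \emph{small} if $|C|\le\kappa$. Any
$\kappa$ elements generate a small subcontramodule. A small $C$ is the
$\lambda$-directed union of its subcontramodules with at most $\mu$
generators. There are at most $\kappa$ of these, each of size at most
$2^\mu$, so $|H(C)|\le\kappa$.

Suppose that $H(F)=0$. The small subcontramodules of $F$ form a
$\lambda$-directed family with colimit $F$. If $C$ is one of them,
each element of $H(C)$ vanishes in a larger one. Since
$|H(C)|\le\kappa$, there is a small $C'\supseteq C$ such that
$H(C)\to H(C')$ is zero. Iteration gives a chain
$(C_\alpha)_{\alpha<\lambda}$ of small subcontramodules that starts at
$C$ and in which all maps $H(C_\alpha)\to H(C_{\alpha+1})$ are zero.
Its union $F'$ is small and $H(F')=0$. So such $F'$ are cofinal among
the small subcontramodules.
\end{proof}

\subsection*{Construction of covers}

The following observation is due to Positselski \cite{Po}. We include
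a proof.

\begin{lemma}\label{le:colim}
The classes $\F_0$ and $\F_1$ are closed under filtered colimits.
\end{lemma}

\begin{proof}
For $\F_0$ this holds because $N\odot-$ preserves colimits. Now let
$F=\colim F_i$ for a directed system $(F_i,f_{ji})$ in $\F_1$. By
\eqref{eq:dual} we must show that each extension
$0\to N^+\to E\to F\to0$ with $N$ discrete splits. Each $F_i\to F$
lifts to a morphism $s_i\colon F_i\to E$. The differences
$s_jf_{ji}-s_i$ form a $1$-cocycle of the inverse system
$\Hom(F_i,N^+)=(N\odot F_i)^+$. The group $\varprojlim^1$ of this
system is the character group of the first derived colimit of
$(N\odot F_i)$, and so it vanishes. Thus the $s_i$ can be chosen
compatibly, and they induce a splitting.
\end{proof}

\begin{proposition}\label{pr:cover}
Over any topological ring, every contramodule has an $\F_0$-cover and
an $\F_1$-cover. The $\F_1$-cover is special, and
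$(\F_1,\F_1^\perp)$ is a cotorsion pair.
\end{proposition}

\begin{proof}
Let $N$ run through representatives of the finitely generated discrete
modules, and set
\[H_0(C)=\bigoplus_{N'\subseteq N}\Ker(N'\odot C\to N\odot C),\qquad
H_1(C)=\bigoplus_N\Ctr_1(N,C).\]
Each inclusion of discrete modules is a directed union of inclusions
$N'\subseteq N$ with $N$ finitely generated. Hence
$\F_n=\{C\mid H_n(C)=0\}$ for $n=0,1$.

Both functors preserve $\lambda$-directed colimits. This is clear for
$H_0$. For $H_1$ it follows from
\[\Ctr_1(N,C)=\Ker(N\odot K_C\to N\odot R[[C]]),\qquad
K_C=\Ker(R[[C]]\to C).\]
By Lemmas~\ref{le:small} and \ref{le:colim}, the class $\F_n$ consists
of the filtered colimits of its members of size at most $\kappa$, for
some $\kappa$. So Lemma~\ref{le:precover} gives precovers, and
Theorem~\ref{th:PR} gives covers.

By \eqref{eq:dual} we have $\F_1={}^\perp\{N^+\mid N\text{ discrete}\}$.
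Thus $\F_1$ is the left half of a cotorsion pair. In particular it
contains the projectives and is closed under extensions. So an
$\F_1$-cover is an epimorphism, and its kernel lies in $\F_1^\perp$ by
Wakamatsu's lemma \cite[Lemma~2.1.1]{Xu}, whose proof works in any
abelian category.
\end{proof}

Salce's argument \cite{Sa} gives the other half of completeness for
separated contramodules.

\begin{corollary}\label{co:sep}
Every separated contramodule embeds into an object of $\F_1^\perp$
with cokernel in $\F_1$.
\end{corollary}

\begin{proof}
If $c\notin I\rightthreetimes C$, then \eqref{eq:dual} provides a
morphism $C\to(R/I)^+$ that does not kill $c$. So a separated $C$
embeds into a product $W$ of contramodules $(R/I)^+$, and
$W\in\F_1^\perp$. Let $E$ be the pullback of $W\to W/C$ and a special
$\F_1$-precover $F\to W/C$. Then $E$ is an extension of two objects of
$\F_1^\perp$, and $E/C\cong F$.
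\end{proof}

\section{Flat versus strictly flat contramodules}

In this section we put a complete separated topology on a ring in such
a way that a prescribed non-separated topology appears on a flat
quotient.

\subsection*{Functions on the first uncountable ordinal}

Give $\omega_1$ the order topology, and let $e_\alpha$ be the
characteristic function of the compact open set $[0,\alpha]$. We need
a classical fact.

\begin{lemma}\label{le:omega}
A locally constant function on $\omega_1$ is eventually constant and
has finite image.
\end{lemma}

\begin{proof}
For each limit ordinal $\beta>0$ choose $\gamma(\beta)<\beta$ such
that the function is constant on $(\gamma(\beta),\beta]$. By Fodor's
lemma, $\gamma$ takes a single value $\alpha$ on an unbounded set.
Then the function is constant beyond $\alpha$, and it takes finitely
many values on the compact set $[0,\alpha]$.
\end{proof}

Let $S$ be a commutative ring and $J$ an ideal. Let $R=R(S,J)$ be the
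ring of locally constant functions $\omega_1\to S$, with base of open
ideals
\[I_\alpha=\{f\in R\mid e_\alpha f=0\text{ and }f(\omega_1)\subseteq J\}
\qquad(\alpha<\omega_1).\]
Clearly $R$ is separated. To see that it is complete, let $(f_\alpha)$
satisfy $f_\beta-f_\alpha\in I_\alpha$ for $\alpha\le\beta$. The
restrictions $f_\alpha|_{[0,\alpha]}$ glue to an element $f\in R$. All
$f_\alpha$ agree modulo $J$, and so $f-f_\alpha\in I_\alpha$.

Taking the eventual value is a surjective ring homomorphism $R\to S$.
We use it to view $S$-modules as $R$-modules.

\begin{lemma}\label{le:RSJ}
For $R=R(S,J)$ we have $\Contra R=\Mod R$ and $\Ctr_i=\Tor^R_i$. The
$R$-module $S$ is flat in the usual sense. Moreover, an $S$-module $Y$
satisfies the following.
\begin{enumerate}
\item $Y\in\F_0$ if and only if $Y/JY$ is a flat $S/J$-module.
\item For $n\ge1$, we have $Y\in\F_n$ if and only if
  $\Tor_i^S(N,Y)=0$ for all $S/J$-modules $N$ and all $1\le i\le n$.
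\end{enumerate}
\end{lemma}

\begin{proof}
A family $(f_x)_{x\in X}$ converging to zero defines a locally
constant function $\omega_1\to S[X]$. This function has finite image,
so almost all $f_x$ vanish. Thus $R[[X]]=R[X]$, which gives the first
assertion. The $R$-module $S=\colim_\alpha R/e_\alpha R$ is flat,
being a filtered colimit of projective modules. It follows that
\[\Ctr_i(N,Y)\cong\Tor_i^S(N\otimes_RS,Y).\]
Each $I_\alpha$ maps onto $J$. So the exact functor $-\otimes_RS$
takes discrete modules to $S/J$-modules. Conversely, each $S/J$-module
$N$ is discrete and satisfies $N\otimes_RS=N$. This proves (1) and
(2).
\end{proof}

\subsection*{Extensions and kernels}

The first example involves only finite groups and the ring itself.

\begin{proposition}\label{pr:ext}
Let $S=\bbZ/8$, $J=4S$ and $R=R(S,J)$. Then $F=\bbZ/4$ is a separated
flat contramodule with the following properties.
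\begin{enumerate}
\item There is an exact sequence $0\to F\to Y\to F\to0$ such that $Y$
  is not flat. The contramodule $Y$ has no special $\F_0$-precover.
\item The kernel of the epimorphism $R\to F$ is not flat.
\end{enumerate}
\end{proposition}

\begin{proof}
The contramodule $F$ is flat by Lemma~\ref{le:RSJ}, and it is
separated since $I_0F=0$.

(1) Let $Y=\bbZ/8\oplus\bbZ/2$. The subgroup generated by $(2,1)$ is
cyclic of order $4$, and so is the quotient. But
$Y/JY=\bbZ/4\oplus\bbZ/2$ is not flat over $\bbZ/4$. Being an
extension of flat objects, $Y$ lies in $^\perp(\F_0^\perp)$. So a
special $\F_0$-precover of $Y$ would split, and $Y$ would be flat.

(2) Let $K$ be the kernel. As $S$ is a flat $R$-module, we have
$S\otimes_RK\cong J\cong\bbZ/2$. Hence $N\odot K\cong N/2N$ for all
$\bbZ/4$-modules $N$, and this functor is not exact.
\end{proof}

\subsection*{The chain is strict}

The same construction separates all the classes.

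\begin{proposition}\label{pr:strict}
Let $k$ be a field, $S=k[x_0,\ldots,x_n]$ and $J=(x_0,\ldots,x_n)$.
Then $\F_n\ne\F_{n+1}$ over $R(S,J)$.
\end{proposition}

\begin{proof}
Let $Y$ be the tensor product over $k$ of the modules
$k[x_i,x_i^{-1}]/k[x_i]$. On the $i$th factor $x_i$ acts surjectively
with one-dimensional kernel. By the K\"unneth formula,
$\Tor_j^S(k,Y)$ is $k$ for $j=n+1$ and zero otherwise. Now
Lemma~\ref{le:RSJ} shows that $Y\in\F_n\setminus\F_{n+1}$.
\end{proof}

\section{Coproducts}

Coproducts of contramodules need not be exact. We show that this
affects even the $\infty$-strictly flat objects.

\subsection*{Trivial extensions}

Let $B$ be a commutative ring and $Z$ a $B$-module. Set
$M=\Hom_B(Z,B)$ and let $R=B\ltimes M$ be the trivial extension, so
that $M^2=0$. As a base of open ideals take
\[\{m\in M\mid m(E)=0\}\qquad(E\subseteq Z\text{ finite}).\]
Then $R$ is complete and separated, and $B=R/M$ is a discrete module.

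A family $(m_x)_{x\in X}$ in $M$ converges to zero precisely when it
defines a homomorphism $Z\to B[X]$. Therefore
\[R[[X]]=B[X]\oplus\Hom_B(Z,B[X]),\]
and infinite sums in this contramodule are given by
\begin{equation}\label{eq:sum}
\sum_j(b_j,m_j)(p_j,h_j)=
\Bigl(\sum_jb_jp_j,\ \sum_jb_jh_j+\sum_jm_j(-)p_j\Bigr).
\end{equation}
The forgetful functor $\Contra R\to\Mod B$ has a left adjoint $\Ind$,
which sends $B[X]$ to $R[[X]]$. For projective $B$-modules $P$ and
discrete $R$-modules $N$ we thus have natural isomorphisms
\begin{equation}\label{eq:ind}
\Ind P\cong P\oplus\Hom_B(Z,P),\qquad N\odot\Ind P\cong N\otimes_BP.
\end{equation}

Let $\underline{\Hom}_B(Z,Y)$ denote $\Hom_B(Z,Y)$ modulo the maps
that factor through a free module.

\begin{lemma}\label{le:tor2}
Let $0\to Y\to P_1\to P_0\to G\to0$ be an exact sequence of
$B$-modules with $P_0$ and $P_1$ projective. Then
\[\Ctr_2(B,\Ind G)\cong\underline{\Hom}_B(Z,Y).\]
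\end{lemma}

\begin{proof}
The functor $\Ind$ is right exact. So \eqref{eq:ind} gives an exact
sequence
\[0\lto K\lto\Ind P_1\lto\Ind P_0\lto\Ind G\lto0\]
with $K=Y\oplus\Hom_B(Z,Y)$. The group in question is the kernel of
\[K/(M\rightthreetimes K)=B\odot K\lto B\odot\Ind P_1=P_1,\]
and this map is induced by the projection onto $Y$. By \eqref{eq:sum},
the subgroup $M\rightthreetimes K$ consists of the maps
$\sum_jm_j(-)y_j$ with $y_j\in Y$ and $(m_j)$ converging to zero.
These are exactly the maps $Z\to Y$ that factor through a free module.
\end{proof}

\subsection*{A coproduct that is not $2$-strictly flat}

Fix a commutative ring $A$ and a flat $A$-module $G$ of projective
dimension at least $3$. Such a pair exists by a theorem of Osofsky
\cite{Os}: if $k$ is a field of cardinality $\aleph_2$, then
$k(x,y,z)$ has projective dimension $3$ over $k[x,y,z]$.

Choose a free resolution $Q_\bullet\to G$. Set $Y=\Ker(Q_1\to Q_0)$,
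let $\pi\colon Q_2\to Y$ be the induced epimorphism, and set
$W=\Ker\pi$. By the choice of $G$, the map $\pi$ does not split.

Let $T$ be an uncountable set with $|T|>|W|$. We apply the preceding
construction to the following data.
\begin{itemize}
\item[--] $B$ is the ring of functions $T\to A$ that are constant
  outside a finite set.
\item[--] $Z$ is the $B$-module of functions $T\to Q_2$ that, outside
  a finite set, are constant with value in $W$.
\end{itemize}

\begin{proposition}\label{pr:coprod}
Over $R=B\ltimes\Hom_B(Z,B)$ there is a family of $\infty$-strictly
flat contramodules whose coproduct $F$ is not $2$-strictly flat. The
contramodule $F$ is a filtered colimit of finitely generated free
contramodules, and it has no $\F_n$-precover for $2\le n\le\infty$.
\end{proposition}

\begin{proof}
For $t\in T$ let $e_t\in B$ be the characteristic function of $\{t\}$.
For an $A$-module $V$ put $V_t=V\otimes_Ae_tB$. Then $G_t$ is a flat
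$B$-module with projective resolution $(Q_\bullet)_t$. Set
$F_t=\Ind G_t$.

We have $e_tZ\cong Q_2$. So \eqref{eq:ind} gives an isomorphism of
complexes of groups
\[\Ind (Q_\bullet)_t\cong Q_\bullet\oplus\Hom_A(Q_2,Q_\bullet).\]
This complex is exact in positive degrees because $Q_2$ is free. It is
therefore a projective resolution of $F_t$, and
$\Ctr_i(N,F_t)\cong\Tor_i^B(N,G_t)=0$ for $i>0$. Thus
$F_t\in\F_\infty$.

The coproduct of the $F_t$ is $F=\Ind(\bigoplus_tG_t)$. Since
$\bigoplus_tG_t$ is flat, Lazard's theorem shows that $F$ is a
filtered colimit of finitely generated free contramodules.
Lemma~\ref{le:tor2} gives
\[\Ctr_2(B,F)\cong\underline{\Hom}_B\Bigl(Z,\bigoplus_tY_t\Bigr).\]
Consider the homomorphism
\[f\colon Z\lto\bigoplus_tY_t,\qquad z\longmapsto(\pi z(t))_{t\in T}.\]
It is well defined because $z(t)\in W$ for almost all $t$.

Suppose that $f$ factors through a free module. Then it lifts to a
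$B$-linear map $g\colon Z\to\bigoplus_t(Q_2)_t$. Since $g$ commutes
with each $e_t$, it has the form $g(z)=(g_tz(t))_t$, where the $g_t$
are endomorphisms of $Q_2$ with $\pi g_t=\pi$. Apply $g$ to the
constant function with value $w\in W$. This shows that $g_t(w)\ne0$
for only finitely many $t$. By the choice of $T$ there is some $t$
with $g_t(W)=0$. Then $g_t$ induces a section of $\pi$, a
contradiction. Hence $\Ctr_2(B,F)\ne0$.

Finally, let $n\ge2$ and suppose that $E\to F$ is an $\F_n$-precover.
Each $F_t\to F$ lifts to $E$, so $F$ is a direct summand of $E$. This
is impossible since $F\notin\F_2$.
\end{proof}

\section{Embeddings into cotorsion contramodules}\label{se:env}

It remains to show that separatedness cannot be dropped from
Corollary~\ref{co:sep}, and that passing to another class $\F_n$ does
not help.

\subsection*{A $p$-adic example}

Fix a prime $p$, and let $R$ be the ring of continuous functions from
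$\omega_1$ to the $p$-adic integers $\bbZ_p$. We give it the topology
of uniform convergence on the sets $[0,\alpha]$. It is complete and
separated.

\begin{proposition}\label{pr:env}
There is an $\infty$-strictly flat $R$-contramodule $F$ with $p$
elements such that, for every contramodule $C$,
\[\Ext^1(F,C)=0\quad\Longrightarrow\quad\Hom(F,C)=0.\]
\end{proposition}

\begin{proof}
A family $(f_x)_{x\in X}$ converging to zero defines for each $m$ a
locally constant function $\omega_1\to(\bbZ/p^m)[X]$. By
Lemma~\ref{le:omega}, almost all $f_x$ are divisible by $p^m$. Hence
only countably many $f_x$ are non-zero. It follows that
$K=\bigcup_\alpha e_\alpha R$ is a subcontramodule of $R$.

Set $L=R/K$. Applying Lemma~\ref{le:omega} modulo each $p^m$, we see
that every element of $R$ is eventually constant. So $L\cong\bbZ_p$ as
a group, and there is an exact sequence
\[0\lto L\stackrel{p}\lto L\lto F\lto0\]
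with $|F|=p$.

If $N$ is a finitely generated discrete module, then some $e_\alpha$
acts on $N$ as the identity, while it acts on $F$ as zero. Both
actions induce the same map on $\Ctr_i(N,F)$, so this group vanishes.
Passing to filtered colimits in $N$ gives $F\in\F_\infty$.

Now assume that $\Ext^1(F,C)=0$. Then $p$ acts surjectively on
$\Hom(L,C)$. Given $\phi_0\colon L\to C$, choose morphisms $\phi_m$
with $\phi_m=p\phi_{m+1}$, and set $c_m=\phi_m(1)$. The sequence
$(p^m)$ converges to zero in $R$, and in $C$ we have
\[\sum_{m\ge0}p^mc_m=\sum_{m\ge0}p^{m+1}c_{m+1}=\sum_{m\ge1}p^mc_m.\]
Thus $c_0=0$, and so $\phi_0=0$. We conclude that $\Hom(L,C)=0$, and
hence $\Hom(F,C)=0$.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) follows from Propositions~\ref{pr:cover} and \ref{pr:coprod},
and part (6) is Proposition~\ref{pr:strict}.

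(2) For $n\ge1$ use the long exact sequence of $\Ctr$. The case $n=0$
fails by Proposition~\ref{pr:ext}(1).

(3) For $n=\infty$ use the long exact sequence again. The case $n=0$
fails by Proposition~\ref{pr:ext}(2). For $1\le n<\infty$ take
$Y\in\F_n\setminus\F_{n+1}$ and an epimorphism onto $Y$ from a
projective object. By dimension shifting, its kernel is not in $\F_n$.

(4) The case $n=1$ is part of Proposition~\ref{pr:cover}. The left
half of a cotorsion pair is closed under extensions and coproducts. So
both assertions fail for $n=0$ by Proposition~\ref{pr:ext}(1), and for
$n\ge2$ by Proposition~\ref{pr:coprod}.

(5) The contramodule of Proposition~\ref{pr:env} belongs to every
$\F_n$. It therefore embeds into no object of $\F_n^\perp$.
\end{proof}

The rings of Propositions~\ref{pr:ext}, \ref{pr:strict} and
\ref{pr:env} have a base of cardinality $\aleph_1$, which is the least
possible by \cite{PR}. The construction for
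Proposition~\ref{pr:coprod} uses a larger base.

\begin{problem}
Is $\F_\infty$ closed under coproducts whenever the topology has a
base of cardinality $\aleph_1$?
\end{problem}

\end{document}
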